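# The fundamental theorem of asset pricing under model uncertainty for general semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a $d$-dimensional càdlàg process and $\mathcal P$ an analytic, possibly nondominated, family of laws under which $S$ is a semimartingale. We prove that there is no quasi-sure arbitrage of the first kind if and only if every prior is dominated by a mixture of priors that admits a local martingale deflator. Assuming that medial limits exist, we prove the quasi-sure Delbaen–Schachermayer theorem: there is no free lunch with vanishing risk if and only if every prior is dominated by a $\sigma$-martingale measure that charges no polar set. Under the same axiom we obtain the optional decomposition theorem and the superhedging duality, with an optimal strategy. No condition is imposed on the jumps, and $\mathcal P$ need not be convex, compact, or stable under conditioning or pasting.

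## 1. Introduction

### 1.1 Previous results

For a single probability, arbitrage theory rests on two theorems. No free lunch with vanishing risk (NFLVR) is equivalent to the existence of an equivalent $\sigma$-martingale measure [DS94, DS98]. No arbitrage of the first kind (NA$_1$) is equivalent to the existence of a local martingale deflator [KK, TS]. Kabanov, Kardaras and Song [KKS] showed that NA$_1$ is also equivalent to the existence of a local martingale numéraire after an arbitrarily small equivalent change of measure.

For a nondominated family of priors, the best results known to me are the following.

* **Discrete time.** Bouchard and Nutz [BN] proved the fundamental theorem, superhedging duality and optional decomposition for products of convex one-step families. Blanchard and Carassus [BC] characterized absence of arbitrage there through individually arbitrage-free priors.
* **Continuous paths.** Biagini, Bouchard, Kardaras and Nutz [BBKN] proved that quasi-sure NA$_1$ holds exactly when NA$_1$ holds under each prior. They stress that this requires continuity. Their superhedging theorem assumes stability under conditioning and pasting.
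* **Jumps.** Nutz [N15] proved optional decomposition and, under such stability, superhedging duality. He starts from a family of $\sigma$-martingale measures and assumes that the diffusion dominates the jumps (see [R] for the form needed in several dimensions). This excludes pure-jump models. Bouchard and Tan [BT] replace that assumption by regularity of the payoff and richness of the family.
* **Abstract markets.** General fundamental theorems give finitely additive pricing functionals [BRS] or approximate martingale measures [BM].

To my knowledge, neither classical theorem had been extended to general nondominated families in continuous time with jumps. This paper extends both.

With jumps, a strategy that is admissible under one prior cannot be made admissible under the others by stopping it. The market can then be free of arbitrage although every countable convex combination of priors admits one (Example 1). We show that general mixtures of priors are exactly what is needed.

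### 1.2 Setting

Let $\Omega$ be a Polish space with Borel $\sigma$-field $\mathcal F$. Let $(\mathcal F_t)_{0\le t\le1}$ be a filtration of countably generated $\sigma$-fields with $\mathcal F_1=\mathcal F$. The price process $S$ is $\mathbb R^d$-valued, adapted and càdlàg. Stochastic calculus under a probability refers to the usual augmentation.

**Standing assumption.** $\mathcal P$ is a nonempty analytic set of probabilities on $\Omega$, and $S$ is a semimartingale under each of them.

A statement holds *quasi-surely* (q.s.) if it holds $P$-a.s. for every $P\in\mathcal P$. A Borel set is *polar* if it is null for every $P\in\mathcal P$. A *mixture* is a measure $\int P\,\lambda(dP)$, where $\lambda$ is a Borel probability on $\mathcal P$. Put
$$\mathcal R=\{\text{probabilities vanishing on polar sets}\},\qquad \mathcal Q=\{Q\in\mathcal R: S\text{ is a }Q\text{-}\sigma\text{-martingale}\}.$$

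Let $\mathcal G$ be the predictable $\sigma$-field on $\bar\Omega=\Omega\times(0,1]$. For each semimartingale law $P$ there is a finite measure $m_P$ on $\mathcal G$ whose null sets $N$ are those with $1_N\cdot S=0$. Indeed, under an equivalent measure $S-S_0=M+A$, with $M$ a square integrable martingale and $A$ predictable of integrable variation, and we take $m_P(N)=E\int 1_N\,(d\operatorname{tr}[M]+|dA|)$.

A *strategy* is a single map $H:\bar\Omega\to\mathbb R^d$, measurable for the universal completion of $\mathcal G$. It agrees $m_P$-a.e. with a predictable process, which defines its integrability and its integral $H\cdot S$ under $P$. Let $L(\mathcal P)$ be the set of strategies integrable under every $P\in\mathcal P$. Call $H\in L(\mathcal P)$ *admissible* if $H\cdot S$ is q.s. bounded below by a constant. For $f\ge0$ let
$$\pi(f)=\inf\{x\ge0:\ x+H\cdot S\ge0\text{ and }x+H\cdot S_1\ge f\text{ q.s. for some }H\in L(\mathcal P)\}.$$

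Call a Borel function $\xi\ge0$ *nontrivial* if it is not q.s. zero. The no-arbitrage conditions are the classical ones, read quasi-surely.

* **NA$_1(\mathcal P)$:** $\pi(\xi)>0$ for every nontrivial $\xi$.
* **NA$(\mathcal P)$:** if $H$ is admissible and $H\cdot S_1\ge0$ q.s., then $H\cdot S_1=0$ q.s.
* **NFLVR$(\mathcal P)$:** there is no nontrivial $\xi$ with admissible $H_n$ such that $H_n\cdot S_1\ge\xi-1/n$ q.s. for all $n$.

A *$P$-deflator* is a strictly positive $P$-local martingale $Z$ with $E_PZ_0=1$ such that $Z(1+H\cdot S)$ is a local martingale whenever $1+H\cdot S\ge0$ $P$-a.s. A *local martingale numéraire* is a strictly positive process $1+H\cdot S$ whose reciprocal is a deflator. Let $\mathcal Z$ be the set of pairs $(P,Z)$ with $P$ a mixture and $Z$ a $P$-deflator.

### 1.3 Results

**Theorem A.** *The following are equivalent.*

1. *NA$_1(\mathcal P)$ holds.*
2. *Every $P\in\mathcal P$ is dominated by a mixture that admits a deflator.*
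3. *For every $P\in\mathcal P$ and $\varepsilon>0$ there is $\tilde P\gg P$, equivalent to a mixture, with $\|\tilde P-P\|_{TV}<\varepsilon$, under which a local martingale numéraire exists.*

For a singleton $\mathcal P$ these are the equivalences of [KKS]. Theorem A is proved in ZFC. The next two theorems use the following axiom, as did [N14, BCK].

**(ML)** There is a *medial limit*: a positive linear functional $\operatorname{med}$ on $\ell^\infty$ that extends the limit, is universally measurable on $[-1,1]^{\mathbb N}$, and satisfies $\int\operatorname{med}u_n\,dm=\operatorname{med}\int u_n\,dm$ for uniformly bounded measurable $u_n$ and finite measures $m$.

(ML) follows from the continuum hypothesis [M] and from Martin's axiom [No]. It is not provable in ZFC [L].

**Theorem B.** *Assume (ML). The following are equivalent.*

1. *NFLVR$(\mathcal P)$ holds.*
2. *NA$(\mathcal P)$ and NA$_1(\mathcal P)$ hold.*
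3. *Every $P\in\mathcal P$ is dominated by some $Q\in\mathcal Q$.*
4. *$\mathcal P$ and $\mathcal Q$ have the same polar sets.*

**Theorem C.** *Assume (ML) and NA$_1(\mathcal P)$.*

1. *For every upper semianalytic $f:\Omega\to[0,\infty]$,*
$$\pi(f)=\sup_{(P,Z)\in\mathcal Z}E_P[Z_1f].$$
*If this number is finite, the infimum defining $\pi(f)$ is attained.*
2. *Let $Y\ge0$ be adapted and càdlàg, and suppose $ZY$ is a $P$-supermartingale for all $(P,Z)\in\mathcal Z$. Then $Y-H\cdot S$ is q.s. nonincreasing for some $H\in L(\mathcal P)$.*
3. *Under NFLVR$(\mathcal P)$, we have $\pi(f)=\sup_{Q\in\mathcal Q}E_Qf$ in (1). In (2) it then suffices that $Y$ be a supermartingale under every $Q\in\mathcal Q$.*

Both theorems follow from an aggregation principle, Theorem D in Section 6: a hedging problem that is solvable under every mixture is solvable quasi-surely by one strategy.

Section 8 shows that countable mixtures do not suffice, that Theorem C fails for Borel strategies, and that analyticity cannot simply be dropped. I do not know whether (ML) can be removed from Theorems B and C.

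## 2. Preliminaries

Write NA$_1(P)$ for NA$_1(\{P\})$, and similarly for the other conditions. We use these results for a single semimartingale law $P$.

**(F1)** [KK, TS, KKS] NA$_1(P)$ is equivalent to each of the following: the set $\{H\cdot S_1:H\cdot S\ge-1\}$ is bounded in probability; a $P$-deflator exists; every total variation neighbourhood of $P$ contains an equivalent probability with a local martingale numéraire.

**(F2)** [DS94, DS98] NFLVR$(P)$ holds if and only if NA$(P)$ and NA$_1(P)$ hold, if and only if $S$ has an equivalent $\sigma$-martingale measure. Under a $\sigma$-martingale measure, integrals bounded below are local martingales and supermartingales [AS].

**(F3)** [K, FK, DS99] Suppose equivalent $\sigma$-martingale measures exist. If a càdlàg $Y\ge0$ is a supermartingale under all of them, then $Y-H\cdot S$ is nonincreasing for some $H$. If $f\ge0$ has expectation at most $x<\infty$ under all of them, then $x+H\cdot S\ge0$ and $x+H\cdot S_1\ge f$ for some $H$.

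If $Z$ is a deflator and $Z^\tau$ is a martingale, then admissible gains in $S^\tau$ have nonpositive expectation under $Z_\tau P$. Hence (F2) gives:

**(F4)** Under NA$_1(P)$ there are stopping times $\tau\le1$, with $P(\tau=1)$ arbitrarily close to $1$, such that $S^\tau$ has an equivalent $\sigma$-martingale measure.

Let $D$ be the set of dyadic rationals in $[0,1]$. For $p\in D$ fix a countable algebra generating $\mathcal F_p$. The sets $A\times(p,q]$, with $A$ in that algebra and $p<q$ in $D$, generate a countable algebra $\mathcal G_0$ with $\sigma(\mathcal G_0)=\mathcal G$. A function is *elementary* if it is a rational-valued simple function over the relevant countable algebra. Integrals of elementary processes are defined pathwise.

**Lemma 1.** *Let $\theta\mapsto P_\theta$ be a Borel family of semimartingale laws, indexed by an analytic set $\Theta$.*

*(a) If $H^\theta$ is bounded and $\mathcal B(\Theta)\otimes\mathcal G$-measurable, then $H^\theta\cdot S_t$ and $[H^\theta\cdot S]_t$, computed under $P_\theta$, have versions that are Borel in $(\theta,\omega)$.*

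*(b) $S$ is a semimartingale under $P=\int P_\theta\,\lambda(d\theta)$. A strategy $H$ that is integrable under every $P_\theta$ is integrable under $P$, and any Borel $P$-version of $H\cdot S_t$ is a $P_\theta$-version for $\lambda$-a.e. $\theta$.*

*Proof.* (a) Limits in $P_\theta$-probability of jointly Borel functions have jointly Borel versions, since a fast subsequence can be chosen measurably in $\theta$ (cf. [NN, Section 3]). The monotone class theorem gives the claim for integrals. Quadratic variations are limits in probability of sums of squares.

(b) A sequence tending to $0$ in probability under $\lambda$-a.e. $P_\theta$ does so under $P$. By the Bichteler–Dellacherie theorem, $S$ is therefore a $P$-semimartingale.

A sequence converging in $P$-probability has a subsequence converging $P_\theta$-a.s. for $\lambda$-a.e. $\theta$. The monotone class theorem then gives the claim about versions for bounded predictable $H$. In particular, an $m_P$-null set is $m_{P_\theta}$-null for a.e. $\theta$, so a general $H$ may be taken predictable.

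Now $H$ is integrable exactly when $(H1_{\{|H|\le n\}})\cdot S$ is Cauchy in the semimartingale topology [CMS, SC]. This means that
$$(K_kH1_{\{n_k<|H|\le n_k'\}})\cdot S_1\to0\quad\text{in probability}$$
whenever $n_k'\ge n_k\to\infty$ and the $K_k$ are predictable scalars with $|K_k|\le1$. These integrands are bounded, so the property passes to $P$. The claim about versions follows by letting $n\to\infty$. ∎

**Lemma 2.** *Let $W$ be a real semimartingale, $\delta>0$, and $B_n\uparrow\bar\Omega$ predictable sets. Let $W^n$ be $W_0+1_{B_n}\cdot W$ stopped at the first time $\rho_n$ at which its distance from $W$ exceeds $\delta$. Then $W^n\to W$ uniformly in probability. Moreover $|W^n-W|\le\delta$ before $\rho_n$, and $W^n_{\rho_n}$ is within $\delta$ of $W_{\rho_n}$ or of $W_{\rho_n-}$.*

*Proof.* Convergence is the dominated convergence theorem for stochastic integrals. At $\rho_n$, the process $W^n$ either has the same jump as $W$ or has no jump. ∎

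## 3. A minimax lemma

The next argument is Choquet's capacitability argument. Its combination with a minimax theorem and medial limits goes back to Mokobodzki's work on orthogonal sets of measures [T; KL, Chapter IX].

**Lemma 3.** *Let $\Theta$ be a nonempty analytic subset of a Polish space. Let $\mathcal H$ be a subset of a vector space, and $\mathcal C\subset\mathcal H$ a nonempty countable set closed under rational convex combinations. Let $\ell:\Theta\times\mathcal H\to[0,\infty]$ satisfy:*

*(a) $\ell(\cdot,h)$ is finite and Borel for $h\in\mathcal C$, and each $\ell(\theta,\cdot)$ is convex on $\mathcal C$;*

*(b) for every sequence $(h_n)$ in $\mathcal H$ there is $h\in\mathcal H$ with $\ell(\theta,h)\le\limsup_n\ell(\theta,h_n)$ for all $\theta$;*

*(c) $\inf_{h\in\mathcal C}\int\ell(\theta,h)\,\lambda(d\theta)=0$ for every probability $\lambda$ carried by a compact subset of $\Theta$.*

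*Then some $h\in\mathcal H$ satisfies $\ell(\theta,h)=0$ for all $\theta$.*

*Proof.* The graph of $\theta\mapsto(\ell(\theta,h))_{h\in\mathcal C}$ is analytic. So there is a continuous surjection $s:\mathbb N^{\mathbb N}\to\Theta$ such that $\ell_h=\ell(s(\cdot),h)$ is continuous for every $h\in\mathcal C$.

Fix $\varepsilon>0$. Call $A\subset\mathbb N^{\mathbb N}$ *solvable* if $\ell_h\le\varepsilon$ on $A$ for some $h\in\mathcal H$. By (b), the union of an increasing sequence of solvable sets is solvable.

Suppose $\mathbb N^{\mathbb N}$ is not solvable. We can then choose $n_1,n_2,\dots$ so that none of the sets $A_k=\{\sigma:\sigma_i\le n_i\text{ for }i\le k\}$ is solvable. The set $K=\bigcap_kA_k$ is compact, and every open set containing $K$ contains some $A_k$. Hence $\max_K\ell_h\ge\varepsilon$ for all $h\in\mathcal C$.

The closure of $\{u\in C(K):u\ge\ell_h\text{ for some }h\in\mathcal C\}$ is convex and misses the open convex set $\{u:\max u<\varepsilon\}$. Separation gives a probability $\lambda$ on $K$ with $\int\ell_h\,d\lambda\ge\varepsilon$ for all $h\in\mathcal C$. Its image under $s$ contradicts (c).

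Thus $\mathbb N^{\mathbb N}$ is solvable for every $\varepsilon$. One more application of (b) finishes the proof. ∎

**Lemma 4 (Mokobodzki).** *Let $\mu$ be a finite measure on a countably generated measurable space, and $(\nu_P)_{P\in\mathcal P}$ a Borel kernel of subprobabilities on that space. There are a measurable set $B$ and a probability $\lambda$ on $\mathcal P$ such that $\nu_P(B)=0$ for all $P\in\mathcal P$ and $\mu|_{B^c}\ll\nu_\lambda:=\int\nu_P\,\lambda(dP)$.*

*Proof.* Choose $\lambda$ maximizing the mass of the $\nu_\lambda$-absolutely continuous part of $\mu$. A countable convex combination of a maximizing sequence does this. The remaining part $\mu'$ is singular to every $\nu_{\lambda'}$.

Apply Lemma 3 to the measurable $[0,1]$-valued functions $h$, with $\mathcal C$ the elementary ones and
$$\ell(P,h)=\mu'(1-h)+\nu_P(h).$$
Condition (a) is clear, and (c) follows from singularity. For (b), take forward convex combinations of $(h_n)$ that converge $\mu'$-a.e., let $h$ be their pointwise lower limit, and use Fatou's lemma. If $\ell(\cdot,h)\equiv0$, then $B=\{h>0\}$ works. ∎

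Taking $\nu_P=P$ shows that
$$\mathcal R=\{Q:\ Q\ll\text{some mixture}\}.\tag{1}$$
Hence $\mathcal R$ is analytic: the probabilities carried by an analytic set form an analytic set [BS, Chapter 7], and absolute continuity is a Borel relation. By (1) and Lemma 1, every $H\in L(\mathcal P)$ is integrable under every $Q\in\mathcal R$, and quasi-sure inequalities for $H\cdot S$ hold $Q$-a.s.

## 4. Proof of Theorem A

The key step finds one mixture that detects all the solvency constraints imposed by $\mathcal P$ along the paths of a given model.

**Proposition 5.** *For every mixture $P$ there is a mixture $P'\gg P$ with the following property. If $H$ is bounded and predictable, $X=1+H\cdot S\ge0$ $P'$-a.s., and $\varepsilon>0$, then there is a Borel $\xi\ge0$ with $\pi(\xi)\le2$ and $P(\xi\ne X_1)<\varepsilon$.*

*Proof.* **Choice of $P'$.** Enumerate the jump times of $S$ by Borel maps $T_i:\Omega\to(0,1]\cup\{\infty\}$. For a rational open ball $U\subset\mathbb R^d$ and a probability $R$, define
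$$\nu_R^U(B)=\sum_{i\ge1}2^{-i}R\big(T_i\le1,\ (\omega,T_i)\in B,\ \Delta S_{T_i}\in U\big),\qquad B\in\mathcal G.$$
Lemma 4, with $\mu=m_P$, gives $B_U\in\mathcal G$ and a mixture $P_U$ such that
$$\nu_R^U(B_U)=0\ \text{ for all }R\in\mathcal P,\qquad m_P|_{B_U^c}\ll\nu^U_{P_U}.\tag{2}$$
Let $P'$ be a convex combination, with strictly positive weights, of $P$ and all the $P_U$.

**The jump constraint.** Given $H$, choose nonnegative $\mathcal F_q$-measurable $P'$-versions $X_q$, $q\in D$. Let $t_n$ be the largest multiple of $2^{-n}$ strictly below $t$, and put $Y_t=\liminf_nX_{t_n}$. Then $Y\ge0$ is predictable and equals $X_-$ under $P'$. Let
$$C_U=\Big\{Y+\sup_{y\in U}H^\top y<0\Big\}\in\mathcal G.$$
Since $Y+H^\top\Delta S\ge0$ under $P'$, we have $\nu^U_{P_U}(C_U)=0$. By (2), the set $N=\bigcup_U(C_U\setminus B_U)$ is $m_P$-null. Moreover, quasi-surely,
$$Y_t+H_t^\top\Delta S_t\ge0\quad\text{for all }t\text{ with }(\omega,t)\notin N.\tag{3}$$
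Indeed, a violation can occur only at a jump time. For some $U\ni\Delta S_t$ we would then have $(\omega,t)\in C_U$, hence $(\omega,t)\in B_U$. This is q.s. excluded by (2).

**A stopping rule independent of the model.** Take uniformly bounded elementary $H_k\to H$, $m_P$-a.e. The points outside $N$ at which convergence holds form a set of full $m_P$-measure. It contains sets $\Gamma=\bigcap_k\Gamma_k$, with $\Gamma_k\in\mathcal G_0$ decreasing and $m_P(\Gamma^c)$ arbitrarily small. Choose $\Gamma$ so that $J=(H1_\Gamma)\cdot S$ satisfies
$$P\Big(\sup_t|J_t-H\cdot S_t|>1\Big)<\varepsilon.$$

The elementary processes $K_k=H_k1_{\Gamma_k}$ converge boundedly to $H1_\Gamma$ *everywhere*. So $K_k\cdot S\to J$ in probability under every semimartingale law. Pass to a subsequence converging $P$-a.s. at all $q\in D$, and define pathwise
$$I_q=\liminf_kK_k\cdot S_q,\qquad \sigma=\inf\{q\in D:2+I_q<X_q\},$$
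with $\inf\emptyset=\infty$. Then $P(\sigma<\infty)<\varepsilon$.

Under any $R\in\mathcal P$ we have $J_q\ge I_q$ a.s., so $2+J_q\ge X_q$ for dyadic $q<\sigma$. It follows that $2+J\ge0$ before $\sigma$, and that $2+J_{\sigma-}\ge Y_\sigma$ on $\{0<\sigma\le1\}$. By (3), also $2+J_\sigma\ge0$ on that event.

Thus the strategy $H1_\Gamma1_{(0,\sigma]}$, started with capital $2$, has q.s. nonnegative wealth and superhedges $\xi=X_11_{\{\sigma=\infty\}}$. ∎

*Proof of Theorem A.* **1 ⇒ 2.** Let $P$ be any mixture. The convex set $\mathcal K=\{\xi\ge0\text{ finite and Borel}:\pi(\xi)\le2\}$ is bounded in $P$-probability. Otherwise, by [BrS, Lemma 2.3], there are a Borel set $A$ with $P(A)>0$ and $\xi_n\in\mathcal K$ with
$$P(A\cap\{\xi_n<n\})<2^{-n-1}P(A).$$
Then $A'=A\cap\bigcap_n\{\xi_n\ge n\}$ is not polar and $\pi(1_{A'})=0$, contrary to NA$_1(\mathcal P)$.

Take $P'$ from Proposition 5. The variables $X_1$ considered there lie in the $L^0(P)$-closure of $\mathcal K$, so they are bounded in $P$-probability. Now let $H$ be any integrand with $H\cdot S\ge-1$ under $P'$. By Lemma 2, $H\cdot S_1$ is a limit in probability of gains $G\cdot S_1$ with $G$ bounded and $G\cdot S\ge-2$. Hence
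$$\{H\cdot S_1:H\cdot S\ge-1\ P'\text{-a.s.}\}\quad\text{is bounded in }P\text{-probability}.$$

Set $P_1=P$, $P_{n+1}=P_n'$ and $\bar P=\sum_n2^{-n}P_n$. The gains with $H\cdot S\ge-1$ $\bar P$-a.s. are bounded in probability under every $P_n$, hence under $\bar P$. By (F1) we have proved
$$\text{NA}_1(\mathcal P)\ \Longrightarrow\ \text{every mixture is dominated by a mixture }\bar P\text{ with NA}_1(\bar P).\tag{4}$$

**2 ⇒ 3.** If $\bar P\gg P$ is a mixture with a deflator, apply (F1) to the equivalent mixture $(1-\delta)P+\delta\bar P$ for small $\delta$.

**3 ⇒ 1.** Let $\pi(\xi)=0$ and $P\in\mathcal P$. Quasi-sure superhedges of $\xi$ remain superhedges under $\tilde P\in\mathcal R$, and NA$_1(\tilde P)$ holds. So $\xi=0$ $\tilde P$-a.s., and hence $P$-a.s. ∎

Only bounded predictable strategies were constructed. Thus NA$_1(\mathcal P)$ is unchanged if trading is restricted to them.

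## 5. Medial limits of strategies

Assume (ML) from now on. For nonnegative sequences put $\operatorname{med}x_n=\sup_k\operatorname{med}(x_n\wedge k)$. This functional is additive and positively homogeneous. It therefore extends linearly to the real sequences with $\operatorname{med}|x_n|<\infty$.

**Lemma 6.** *Let $m$ be a finite measure and $(u_n)$ a bounded sequence in $L^1(m)$. Then $\operatorname{med}|u_n|<\infty$ a.e., and $u=\operatorname{med}u_n$ is an a.e. limit of forward convex combinations of $(u_n)$.*

*Proof.* Normalize $m$ to be a probability and let $b=\sup_n\|u_n\|_1$. Let $u_n^k$ be $u_n$ truncated to $[-k,k]$. Put $u^k=\operatorname{med}u_n^k$ and $a_k=\operatorname{med}\|u_n^k\|_1$. Then $a_k\uparrow a=\int\operatorname{med}|u_n|\,dm\le b$. For $k>j$ we have $|u_n^k-u_n^j|=|u_n^k|-|u_n^j|$, so
$$\operatorname{med}\|u_n^k-u_n^j\|_1=a_k-a_j,\qquad\|u-u^j\|_1\le a-a_j.$$

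Fix $\varepsilon>0$ and $n_0$. Choose $j$ with $a-a_j<\varepsilon$, then $N$ with $j/\sqrt N<\varepsilon$, then $k>j$ with $Nb/k<\varepsilon$. Since $\operatorname{med}$ commutes with integration, the Hahn–Banach theorem in $L^2(m)\times\mathbb R$ gives a finitely supported probability $(p_n)_{n\ge n_0}$ with
$$\Big\|\sum p_nu_n^j-u^j\Big\|_2<\varepsilon,\qquad\sum p_n\|u_n^k-u_n^j\|_1<\varepsilon.$$

Draw $n_1,\dots,n_N$ independently from $p$. The expected $L^1$-distance between $N^{-1}\sum_iu^k_{n_i}$ and $u$ is at most $3\varepsilon+j/\sqrt N<4\varepsilon$. Fix a draw for which the distance is below $4\varepsilon$. Removing the truncation changes this average only on a set of measure at most $Nb/k<\varepsilon$. So $u$ lies in the closure in measure of $\operatorname{conv}\{u_n:n\ge n_0\}$, for every $n_0$. ∎

Applied to a weighted disjoint union of measure spaces, Lemma 6 treats countably many sequences with the same convex weights.

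Strategies may diverge in directions that are redundant under one prior and relevant under another. The next lemma takes the limit in all directions in which it exists. Medial limits of strategies were used in discrete time by Nutz [N14].

**Lemma 7.** *There is a universally measurable map $\Lambda:(\mathbb R^d)^{\mathbb N}\to\mathbb R^d$, unaffected by changes to finitely many terms, such that*
$$y^\top\Lambda(h)=\operatorname{med}(y^\top h_n)\quad\text{whenever }\operatorname{med}|y^\top h_n|<\infty.$$

*Proof.* The set $F(h)=\{y:\operatorname{med}|y^\top h_n|<\infty\}$ is a subspace. Let $\Pi(h)$ be the orthogonal projection onto it, and put $\Lambda(h)=\operatorname{med}(\Pi(h)h_n)$ coordinatewise. Only the universal measurability of $\Pi$ needs proof.

We construct projections $\Pi_0=I,\Pi_1,\dots,\Pi_d$ whose ranges contain $F(h)$. Given $\Pi_i$, let $g_n=\Pi_ih_n$. If $\operatorname{med}|g_n|<\infty$, then $\Pi_i=\Pi(h)$, and we set $\Pi_{i+1}=\Pi_i$.

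Otherwise, with $0/0=0$, the positive semidefinite matrices
$$A_k=\operatorname{med}_n\Big((|g_n|\wedge k)\frac{g_ng_n^\top}{|g_n|^2}\Big)$$
satisfy $\operatorname{tr}A_k\to\infty$, whereas $y^\top A_ky\le|y|\operatorname{med}|y^\top h_n|$ for $y\in F(h)$. Let $A$ be the lexicographically least cluster point of $A_k/\operatorname{tr}A_k$. It is nonzero, its range lies in that of $\Pi_i$, and it vanishes on $F(h)$. Let $\Pi_{i+1}$ project onto $\operatorname{ran}\Pi_i\cap\ker A$. This has smaller rank than $\Pi_i$.

Hence $\Pi_d=\Pi(h)$. Each step composes Borel maps with medial limits, and compositions of universally measurable maps are universally measurable. ∎

For strategies $H_n$, the pointwise limit $\Lambda(H_n)$ is thus a strategy. We next show that it preserves hedging inequalities.

A *test* is a triple $\theta=(Q,\tau,\varphi)$, where $Q\in\mathcal R$, $\tau\le1$ is a stopping time, $\varphi$ is predictable with values in $(0,1]$, and $M=\varphi\cdot S^\tau$ is a $Q$-martingale with $E_Q(\operatorname{tr}[M]_1)^{1/2}\le1$. Such a $\varphi$ exists whenever $S^\tau$ is a $Q$-$\sigma$-martingale. For a strategy $G$ put
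$$\|G\|=\|G\|_\theta=E_Q\Big(\int_0^\tau G^\top d[S]\,G\Big)^{1/2}.$$
If $\|G\|<\infty$, then $G\cdot S^\tau=(G/\varphi)\cdot M$ exists and is an $\mathcal H^1$-martingale. Let $\kappa$ be a constant valid in both Davis inequalities. For $S^\tau$-integrable $G$,
$$\text{all increments of }G\cdot S^\tau\text{ are}\ge-a\quad\Longrightarrow\quad\|G\|\le2\kappa a.\tag{5}$$
Indeed, $W=G\cdot S^\tau$ is then a local martingale and a supermartingale, and $\sup_t|W_t|\le W_1+2a$.

Fix a test, times $p<q$ and a constant $C$. For strategies $H,G$ and a bounded random variable $\xi$, define the jointly convex functional
$$\Phi(H,G,\xi)=\|\varphi(H-G)\|+(\|G\|-C)^++E_Q\Big(\xi-\int_{p\wedge\tau}^{q\wedge\tau}G\,dS\Big)^+,$$
with value $\infty$ if $\|G\|=\infty$. The following lemma is in the spirit of the compactness principle of [DS99], but its limit does not depend on $Q$.

**Lemma 8.** *Let $H_n,G_n$ be strategies and $\xi_n$ uniformly bounded random variables. Put $H=\Lambda(H_n)$, $G=\Lambda(G_n)$ and $\xi=\operatorname{med}\xi_n$. Then*
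$$\Phi(H,G,\xi)\le\limsup_n\Phi(H_n,G_n,\xi_n).$$

*Proof.* It suffices to assume $\Phi(H_n,G_n,\xi_n)\le a<\infty$ for all $n$ and to deduce $\Phi(H,G,\xi)\le a$. The numbers $\|G_n\|$ and $\|\varphi H_n\|$ are then bounded. Write $m=m_Q$.

**Reduction to pointwise convergence.** Let $(A_i)$ be a countable algebra generating $\mathcal F$. The vector measure $B\mapsto E_Q[1_{A_i}(1_B\cdot M)_1]$ on $\mathcal G$ has an $m$-density $y_i$. For bounded predictable $K$,
$$E_Q[1_{A_i}K\cdot M_1]=\int K^\top y_i\,dm.$$
Let $\Pi$ be the predictable process of orthogonal projections onto $\operatorname{span}\{y_i:i\ge1\}$. By truncation and a choice of signs, every strategy $K$ satisfies
$$\int|K^\top y_i|\,dm\le\kappa\|\varphi K\|,\qquad\|K-\Pi K\|=0.\tag{6}$$

By (6) and Lemmas 6 and 7, we can pass to common forward convex combinations such that $\xi_n\to\xi$ a.s. and, for all $i$,
$$H_n^\top y_i\to H^\top y_i,\qquad G_n^\top y_i\to G^\top y_i\qquad m\text{-a.e.}$$
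Convexity preserves the bound $a$. Replace each strategy by its image under $\Pi$, which by (6) leaves $\Phi$ unchanged. After a modification on an $m$-null set, all the strategies are predictable, and $H_n\to H$, $G_n\to G$ everywhere.

By Fatou's lemma, the first two terms of $\Phi$ are lower semicontinuous along this sequence. In particular $\|G\|<\infty$.

**The third term.** Let $X^n=(G_n1_{(p,q]})\cdot S^\tau$ and $X=(G1_{(p,q]})\cdot S^\tau$. The predictable sets $B_k=\{\sup_n|G_n|\le k\varphi\}$ increase to $\bar\Omega$. For fixed $k$, dominated convergence gives $1_{B_k}\cdot X^n\to1_{B_k}\cdot X$ in $\mathcal H^1$.

Let $N$ be the martingale with terminal value $1_{\{\xi>X_1\}}$. Fix $\delta>0$ and apply Lemma 2 to $N$ and $(B_k)$. This gives martingales $N^k$ with values in $[-\delta,1+\delta]$ and $N^k_1\to N_1$ in probability.

The martingale $N^k$ has zero covariation with $1_{B_k^c}\cdot X^n$ and with $1_{B_k^c}\cdot X$. Therefore $E_Q[N_1^kX_1^n]\to E_Q[N_1^kX_1]$ as $n\to\infty$, and
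$$E_Q[N_1^k(\xi-X_1)]=\lim_nE_Q[N_1^k(\xi_n-X_1^n)]\le\liminf_nE_Q(\xi_n-X_1^n)^++\delta\sup_nE_Q|\xi_n-X_1^n|.$$
The supremum is finite. Let $k\to\infty$ and then $\delta\to0$ to obtain
$$E_Q(\xi-X_1)^+\le\liminf_nE_Q(\xi_n-X_1^n)^+.$$
Adding the three estimates proves the lemma. ∎

## 6. The aggregation theorem

A *$P$-hedge* is a pair $(V,H)$ such that, under $P$, the process $V\ge0$ is adapted and càdlàg, $H$ is $S$-integrable, and $V-H\cdot S$ is nonincreasing.

**Theorem D.** *Assume (ML) and NA$_1(\mathcal P)$. For $q\in D$ let $\underline V_q:\Omega\to[0,\infty]$ be upper semianalytic and $\overline V_q:\Omega\to[0,\infty]$ Borel, with $\overline V_0<\infty$. Fix a mixture $P_0$ and $\eta\ge0$.*

*Suppose every mixture is dominated by a mixture $P\gg P_0$ that has, for each $\varepsilon>0$, a $P$-hedge with*
$$P(\underline V_q\le V_q\le\overline V_q\text{ for all }q\in D)>1-\varepsilon,\qquad E_{P_0}[V_1\wedge2]\ge\eta.$$
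*Then there are $H\in L(\mathcal P)$ and universally measurable, q.s. finite $V_q$, $q\in D$, such that $E_{P_0}[V_1\wedge2]\ge\eta$ and, quasi-surely,*
$$\underline V_q\le V_q\le\overline V_q\quad(q\in D),\qquad V_q-V_p\le H\cdot S_q-H\cdot S_p\quad(p<q\text{ in }D).$$

*Proof.* We use Lemma 3 to construct analogues of all the truncations $V\wedge j$ at once, and then let $j\to\infty$.

**Step 1: parametrizing the tests.** On a countably generated measurable space, enumerate the elementary functions as $(u_n)$. For $c\in\mathbb N^{\mathbb N}$, call $u^c=\limsup_nu_{c_n}$ the function with *code* $c$. It is jointly measurable in $c$ and the argument. Given any finite measure, every measurable function agrees a.e. with some $u^c$.

Code $\varphi$ in this way, replacing values outside $(0,1]$ by $1$. Code stopping times as $\tau=\inf\{q\in D:v_q>0\}\wedge1$, where each $v_q$ is a coded $\mathcal F_q$-measurable function. Every test is represented up to null sets. By Lemma 1(a), being a test amounts to countably many Borel conditions on $Q\in\mathcal R$ and the codes. Hence the coded tests form an analytic set.

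**Step 2: unknowns and losses.** Let $\mathcal H$ consist of the families $h=(H^j,V_q^j)_{j\ge1,\,q\in D}$, where $H^j$ is a strategy and $V_q^j:\Omega\to[0,j]$ is universally measurable. Let $\mathcal C$ consist of the families with elementary entries, only finitely many of them nonzero. There are three types of loss.

**(I)** For each coded test, each $j$, and $p<q$ in $D$, take $C=2\kappa(j+2)$ and the loss
$$\inf_G\Phi\big(H^j,\ G,\ V_q^j1_{\{q\le\tau\}}-V_p^j\big).$$

**(II)** For each $j$, $q\in D$, $Q\in\mathcal R$, and each coded function $g$, truncated to $[0,j]$, with $g\le\underline V_q$ $Q$-a.s., take
$$E_Q\Big[(g-V_q^j)^++(V_q^j-\overline V_q)^++(V_q^j-V_q^{j+1})^++\big|V_q^j-E_Q[V_q^j\mid\mathcal F_{q+}]\big|\Big].$$

**(III)** With $Q=P_0$ and $j=2$, take the single loss $(\eta-E_Q[V_1^j])^+$.

The index sets in (II) are analytic, because integration against a Borel kernel preserves upper semianalyticity [BS, Chapter 7]. Let $\Theta$ be the topological disjoint union of the index sets over the types and over $j,p,q$.

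**Step 3: conditions (a) and (b) of Lemma 3.** All the losses are convex, and finite on $\mathcal C$. In (I), the infimum can be restricted to $G=\varphi K$ with $K$ elementary, since these are $\|\cdot\|$-dense among strategies of finite norm. So (I) is Borel in the index for $h\in\mathcal C$, by Lemma 1(a). The same holds for (II), because conditional expectations can be chosen jointly measurable in $(Q,\omega)$ [NN, Lemma 3.1]. This proves (a).

Given a sequence in $\mathcal H$, apply $\Lambda$ to its strategy entries and $\operatorname{med}$ to the others. For (I), condition (b) follows from Lemma 8 applied to near-minimizers $G_n$. For (II) and (III), it follows from Lemma 6, convexity and bounded convergence.

**Step 4: condition (c).** A compactly supported $\lambda$ involves only finitely many $j,p,q$. The average $\bar Q=\int Q\,d\lambda$ belongs to $\mathcal R$. By (1), it is dominated by a mixture $P$ as in the hypothesis. Fix $\varepsilon>0$ and take a $P$-hedge $(V,H)$ whose bounds fail with $\bar Q$-probability less than $\varepsilon$.

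Put $V^j=V\wedge j$, using $\mathcal F_{q+}$-measurable versions of the $V_q$. The loss (III) vanishes. The integrated losses (II) are $O(\varepsilon)$, with constants depending only on the finitely many $j$ involved.

Let $W^j=(H1_{\{V_-\le j\}})\cdot S$ under $P$. By the Meyer–Tanaka formula for the concave function $v\mapsto v\wedge j$, the process $V^j-W^j$ is nonincreasing. So the increments of $W^j$ are at least $-j$. Also, whatever the value of $\tau$,
$$W^j_{q\wedge\tau}-W^j_{p\wedge\tau}\ge V_q^j1_{\{q\le\tau\}}-V_p^j.$$

Apply Lemma 2 to $W^j$, with $\delta=1$ and $B_n=\{|H|\le n\}$. We obtain a bounded predictable $H^j$ such that $H^j\cdot S$ has increments at least $-j-2$ and
$$E_{\bar Q}\,e_j<\varepsilon,\qquad\text{where }e_j=1\wedge\sup_t|H^j\cdot S_t-W_t^j|.$$
By Lemma 1(b), this integral is also the $Q$-integral for $\lambda$-a.e. index. For such a test, (5) gives $\|H^j\|\le2\kappa(j+2)$. Taking $G=H^j$ bounds the loss (I) by $(2j+2)E_Qe_j$. Its integral is $O(\varepsilon)$.

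It remains to make the entries elementary. Replacing $H^j$ by $K$ increases (I) by at most $\|\varphi(H^j-K)\|_\theta$. The seminorm $K\mapsto\int\|\varphi K\|_\theta\,d\lambda$, taken over the indices of type (I), is continuous under bounded pointwise convergence. So elementary processes are dense for it among bounded predictable processes. Likewise, approximate the finitely many relevant $V_q^j$ in $L^1(\bar Q)$, and set all other entries to zero. This proves (c).

**Step 5: the truncated solutions.** Lemma 3 gives a family $(H^j,V_q^j)$ for which every loss vanishes. Put $V_q=\sup_jV_q^j$ and $H=\Lambda(H^j)$.

By (II), under every $Q\in\mathcal R$ the $V_q^j$ are adapted and increase in $j$, and $\underline V_q\le V_q\le\overline V_q$. For the lower bound, choose $g=\underline V_q\wedge j$ $Q$-a.s. By (III), $E_{P_0}[V_1\wedge2]\ge\eta$.

By Lemma 8 the infimum in (I) is attained, at some $G$ with $\|H^j-G\|=0$. Thus for every test we have $\|H^j\|<\infty$ and
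$$\int_{p\wedge\tau}^{q\wedge\tau}H^j\,dS\ \ge\ V_q^j1_{\{q\le\tau\}}-V_p^j1_{\{p<\tau\}}\qquad Q\text{-a.s.}\tag{7}$$
The last indicator could be inserted because both sides vanish on $\{\tau\le p\}$.

**Step 6: removing the truncation.** Fix a test $(Q,\tau,\varphi)$. By (7), each $(V_q^j1_{\{q\le\tau\}})_{q\in D}$ is a nonnegative $Q$-supermartingale. The maximal inequality and monotone convergence give
$$Q\Big(\sup_{q\le\tau}V_q>c,\ V_0\le b\Big)\le b/c\qquad(b,c>0).$$
As $V_0\le\overline V_0<\infty$, this supremum is a.s. finite. So the stopping time $\sigma=\tau\wedge\inf\{q\in D:V_q>c\}$ satisfies $Q(\sigma=\tau)\to1$ as $c\to\infty$.

Now $(Q,\sigma,\varphi)$ is also a test, and we work with it. By (7) and right-continuity, all increments of $H^j\cdot S^\sigma$ are at least $-c$. By (5), $\|H^j\|\le2\kappa c$, *uniformly in $j$*.

Fix $i$ and $p<q$. The variable $\xi=V_q^i1_{\{q\le\sigma\}}-V_p1_{\{p<\sigma\}}$ is bounded. With $C=2\kappa c$, inequality (7) gives $\Phi(H^j,H^j,\xi)=0$ for all $j\ge i$. Lemma 8 yields $\Phi(H,H,\xi)=0$. Letting $i\to\infty$, we conclude that $H$ is $S^\sigma$-integrable and that
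$$V_q-V_p\le H\cdot S^\sigma_q-H\cdot S^\sigma_p\quad Q\text{-a.s. on }\{\sigma=1\}.$$

Finally let $P\in\mathcal P$, and take $\bar P\gg P$ from (4). By (F4), the above applies with $Q\sim\bar P$ and $\bar P(\sigma=1)$ arbitrarily close to $1$. So $H$ is $S$-integrable and the required inequalities hold under $\bar P$, hence under $P$. ∎

In the applications below, unspecified data are $\underline V_q=0$, $\overline V_q=\infty$ and $\eta=0$.

## 7. Proofs of Theorems B and C

*Proof of Theorem B.* Every admissible $H$ satisfies $E_Q[H\cdot S_1]\le0$ for all $Q\in\mathcal Q$, by (1), Lemma 1 and (F2). This gives 4 ⇒ 1 and shows that 3 implies NA$(\mathcal P)$. Clearly 3 ⇒ 4, and NFLVR$(\mathcal P)$ implies NA$_1(\mathcal P)$. So 3 implies all the other statements.

Each of 1 and 2 implies the following condition.

$(*)$ NA$_1(\mathcal P)$ holds, and no admissible gain q.s. dominates a nontrivial $\xi$.

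We show that $(*)$ implies 3. Fix a mixture $P_0$. For mixtures $P\gg P_0$ define
$$\alpha(P)=\sup\{E_{P_0}[(H\cdot S_1)\wedge1]:\ H\cdot S\ge-1,\ H\cdot S_1\ge0\ \ P\text{-a.s.}\},$$
where $H$ need only be integrable under $P$. Passing to a dominating mixture cannot increase $\alpha$. Hence its infimum $\alpha_*$ is attained, at a countable convex combination of a minimizing sequence. By (4), it is attained at a mixture $P_1$ satisfying NA$_1(P_1)$.

Suppose $\alpha_*>0$. The hedges $(1+H\cdot S,H)$ then satisfy the hypothesis of Theorem D with
$$\overline V_0=1,\qquad\underline V_1=1,\qquad\eta=1+\alpha_*/2.$$
We obtain $H\in L(\mathcal P)$ with $H\cdot S\ge-1$ and $H\cdot S_1\ge V_1-1\ge0$ q.s., where $P_0(V_1>1)>0$. For some $\delta>0$, the set $\{V_1>1+\delta\}$ contains a Borel set $A$ with $P_0(A)>0$. Then $\xi=\delta1_A$ contradicts $(*)$.

Thus $\alpha(P_1)=0$. By scaling, every arbitrage gain under $P_1$ vanishes $P_0$-a.s.

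Iterate this construction to get $P_0\ll P_1\ll P_2\ll\cdots$, and put $\bar P=\sum_{n\ge1}2^{-n}P_n$. NA$_1(\bar P)$ holds because NA$_1(P_n)$ holds for all $n\ge1$. A nonnegative admissible gain under $\bar P$ is one under each $P_{n+1}$, so it vanishes under each $P_n$. Hence NA$(\bar P)$ holds too. By (F2), we have shown:
$$\text{every mixture is dominated by a mixture having an equivalent }\sigma\text{-martingale measure.}\tag{8}$$
That measure belongs to $\mathcal Q$, which proves 3. ∎

*Proof of Theorem C.* Let $P$ be a mixture with a deflator $Z$, and let $\tau$ be as in (F4). Let $Q\sim P$ be any $\sigma$-martingale measure for $S^\tau$, with density process $Z'$. Then $Z''=(Z')^\tau Z/Z^\tau$ is a $P$-deflator. Indeed, for $X=1+H\cdot S\ge0$,
$$Z''X=(Z'X)^\tau+\frac{Z'_\tau}{Z_\tau}\big(ZX-(ZX)^\tau\big)$$
is a sum of $P$-local martingales.

(1) Let $x$ be the supremum in the statement. Lemma 1 and the supermartingale property of deflated wealth give $x\le\pi(f)$.

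Suppose $x<\infty$. For every $Q$ as above,
$$E_Q[f1_{\{\tau=1\}}]\le E_P[Z''_1f]\le x.$$
By (F3), there is a $P$-hedge with $V=x+H\cdot S^\tau$ and $V_1\ge f$ on $\{\tau=1\}$. By (4) and (F4), Theorem D applies with $\overline V_0=x$ and $\underline V_1=f$. The resulting strategy satisfies $x+H\cdot S\ge0$ and $x+H\cdot S_1\ge f$ q.s.

(2) Since $Z''Y$ is a $P$-supermartingale, $Y^\tau$ is a supermartingale under every $Q$ as above. By (F3), there is a $P$-hedge with $V=Y^\tau$. Apply Theorem D with $\underline V_q=\overline V_q=Y_q$, and use right-continuity.

(3) Repeat both arguments with the mixtures from (8) and $\tau=1$. Their equivalent $\sigma$-martingale measures all lie in $\mathcal Q$. The inequality $\sup_{\mathcal Q}E_Qf\le\pi(f)$ follows from (F2). ∎

## 8. Sharpness

**Example 1: countable mixtures do not suffice.** Let $\Omega$ consist of the path $S_t=t$ and the paths $S_t=t\wedge s\pm1_{\{t\ge s\}}$, $s\in(0,1]$. Use the natural filtration, and let $\mathcal P$ be the set of all Dirac masses.

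Let the jump $+1$ arrive at rate $1$ and the jump $-1$ at rate $2$. This defines a martingale measure that charges the path without a jump. Forcing a fair jump at time $s$, if none has yet occurred, gives a martingale measure charging both paths that jump at $s$. Hence NFLVR$(\mathcal P)$ holds.

Under a countable convex combination of priors, however, only countably many jump times are possible. Holding one share at all other times gives a nondecreasing, strictly positive gain. So NA$_1$ fails under every such combination.

**Example 2: Borel strategies give a duality gap.** Let $\omega=(z,b,e)\in\{\pm1\}^{\mathbb N}\times\{\pm1\}^2$, with $\mathcal F_t=\sigma(z)$ for $t<1$ and $S_t=e1_{\{t=1\}}$. Let $\mathcal P$ consist of the laws under which $z_n\to b$ in probability and $e$ is a fair sign independent of $(z,b)$. This is a Borel set of martingale measures, closed under mixtures.

Take $f=1+be$. Under each $Q\in\mathcal Q$, the sign $b$ is a.s. a function of $z$, so $E_Qf=1$. Theorem C gives $\pi(f)=1$.

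A superhedge $H(z)$ with capital $x<2$ satisfies $|H(z)-b|\le x-1$ q.s. The set $A=\{H>0\}$ then satisfies $\{z\in A\}=\{b=1\}$ q.s. Such a set cannot have the Baire property. This is essentially Blackwell's observation [B], and the proof is short.

If $A$ had the Baire property, then by symmetry we could assume that $A^c$ is comeagre in a cylinder. There are then consecutive finite blocks of later coordinates, and words $w_k$ on them, such that every point of the cylinder matching infinitely many $w_k$ lies in $A^c$. Take $b=1$ and $z$ in the cylinder. Independently for each $k$, let $z$ equal $w_k$ on block $k$ with probability $1/k$, and be identically $1$ there otherwise. Then $z_n\to1$ in probability but $z\in A^c$ a.s., a contradiction.

So the price of $f$ with Borel, or analytically measurable, strategies is $2$. Theorem C implies the existence of a universally measurable set without the Baire property.

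**Example 3: analyticity cannot be dropped.** Assume the continuum hypothesis, so that (ML) holds. Let $g:[0,1]\to[0,1]$ be an injection whose range is a Lusin set. This range is null for every atomless finite measure.

Let $\omega=(z,w,e)\in[0,1]\times[0,2]\times\{\pm1\}$, with filtration and price defined as in Example 2. Let $\mathcal P$ consist of $\mathrm{Leb}\otimes\delta_2\otimes\delta_1$ and all the measures $\delta_z\otimes\delta_{g(z)}\otimes\frac12(\delta_1+\delta_{-1})$. If $H(z)e\ge-x$ q.s., then $|H|\le x$ everywhere. So NFLVR$(\mathcal P)$ holds.

Let $Q$ vanish on polar sets. On $\{w\le1\}$, its $w$-marginal must be atomic, so its $z$-marginal there is carried by a countable set $C$. On $\{w>1\}$, we have $e=1$ and $z\notin C$ $Q$-a.s. If $Q$ is a $\sigma$-martingale measure, this forces $Q(z\notin C)=0$, and so $Q(w=2)=0$. The set $\{w=2\}$ is not polar, so Theorem B fails for this family.
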